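\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=25mm,top=25mm,bottom=25mm,right=25mm]{geometry}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}

\begin{document}
\title{Degree-truncated arc-weighted degeneracy of planar graphs\\ via two spanning trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a graph and let $f$ map its vertices to integers. We call $G$
arc-weighted $f$-degenerate if its edges can be oriented and given positive
integer weights so that each vertex $v$ has weighted out-degree at most $f(v)$,
and each non-empty sub-digraph has an arc whose weight exceeds the weighted
out-degree of its head in that sub-digraph. Zhou, Zhu and Zhu proved that every
3-connected non-complete planar graph has this property for
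$f(v)=\min\{15,d_G(v)\}-1$, which bounds its degree-truncated DP-paint number and
Alon--Tarsi number by $15$. We give a short proof of their theorem. Their
argument assigns vertices of large degree to components of vertices of small
degree by analysing the faces of an edge-maximal counterexample and gluing
together bipolar orientations of blocks. We read such an assignment off two
spanning trees with a common root. The characterization of GDP-trees is not
needed either.
\end{abstract}

\section{Introduction}

All graphs are finite and simple. For a graph $G$, we write $\mathbb N^G$ for the
set of mappings from $V(G)$ to $\{0,1,\ldots\}$, and $d_G\in\mathbb N^G$ for the
degree function. An integer also stands for a constant mapping. An
\emph{arc-weighted orientation} $(D,w)$ of $G$ consists of an orientation $D$ and
a positive integer $w(e)$ for each arc $e$. The total weight of the arcs leaving
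$v$ is denoted by $d^+_{(D,w)}(v)$.

\begin{definition}[\cite{ZZZ}]
An arc $e=(x,y)$ of $(D,w)$ is \emph{dominating} if $w(e)>d^+_{(D,w)}(y)$. We call
$(D,w)$ \emph{acyclic} if $(D',w)$ has a dominating arc whenever $D'$ is a
sub-digraph of $D$ with at least one arc. If $G$ has an acyclic arc-weighted
orientation with $d^+_{(D,w)}\le f$, then $G$ is \emph{arc-weighted
$f$-degenerate}.
\end{definition}

Zhou, Zhu and Zhu \cite[Theorem 4]{ZZZ} proved that every 3-connected
non-complete planar graph $G$ is arc-weighted $(\min\{15,d_G\}-1)$-degenerate.
The purpose of this paper is to give a simpler proof of this result, stated below
as Theorem~\ref{thm-main}.

We build orientations by the arc-deletion process of \cite[Lemma 2]{ZZZ}, which
we describe with tokens. The tokens of a vertex may be thought of as its
available colours.

\begin{definition}
Assume $f\in\mathbb N^G$ and each vertex $v$ starts with $f(v)$ tokens. There are
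two operations.
\begin{itemize}
\item A vertex may \emph{discard} some of its tokens.
\item A vertex $x$ may \emph{pay for} an edge $xy$: the edge is removed, and $x$
loses as many tokens as $y$ currently has. The tokens of $y$ do not change.
\end{itemize}
A sequence of operations is \emph{legal} if every vertex has at least one token
from start to finish. The pair $(G,f)$ is \emph{clearable} if some legal sequence
removes all the edges.
\end{definition}

\begin{lem}\label{lem-token}
The pair $(G,f)$ is clearable if and only if $G$ is arc-weighted
$(f-1)$-degenerate.
\end{lem}
\begin{proof}
Assume $(G,f)$ is clearable. If $x$ pays $t$ tokens for $xy$, orient this edge as
$(x,y)$ and give it weight $t$. Then $d^+_{(D,w)}\le f-1$. In a sub-digraph $D'$
with at least one arc, let $(x,y)$ be the arc that is paid for first. Its weight
is the number of tokens of $y$ at that moment. Out of these tokens, $y$ pays for
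all its out-arcs in $D'$ and keeps at least one. So $(x,y)$ is dominating in
$(D',w)$.

Conversely, assume $(D,w)$ is acyclic and $d^+_{(D,w)}\le f-1$. Discard tokens so
that each $v$ has exactly $d^+_{(D,w)}(v)+1$, and let $x$ pay for a dominating
arc $e=(x,y)$. This costs at most $w(e)$, so each $v$ still has at least
$d^+_{(D-e,w)}(v)+1$ tokens. Repeat with $D-e$.
\end{proof}

If $(G,f)$ is clearable, then so is $(G',f')$ for every subgraph $G'$ of $G$ and
every $f'\ge f$: discard the extra tokens, and replace payments for missing edges
by discards.

To \emph{delete} a vertex $v$ means that $v$ discards all but one token, and then
each neighbour of $v$ pays for its edge to $v$. After this we ignore $v$. The
\emph{surplus} of a vertex is its current number of tokens minus its current
degree. Deleting $v$ does not change the surplus of any other vertex.

In Section 2, we derive the colouring properties of clearable pairs. That section
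is not used later. In Section 3, we run Thomassen's induction with tokens. In
Section 4, we prove Theorem~\ref{thm-main}. Beyond elementary facts about blocks
and planar graphs, the only result we use without proof is Nash-Williams' theorem
on covering a graph by forests. In Section 5, we compare the proof with the
earlier ones.

\section{Clearable pairs are Alon--Tarsi and DP-paintable}

Fix an ordering of $V(G)$ and let $P_G=\prod_{uv\in E(G),\,u<v}(x_u-x_v)$. The
graph $G$ is \emph{$f$-Alon--Tarsi} \cite{AT} if $P_G$ has a monomial with
non-zero coefficient in which each $x_v$ has exponent less than $f(v)$.

A \emph{DP-cover} $(L,M)$ of $G$ consists of disjoint sets $L(v)$, $v\in V(G)$,
and a matching $M_{uv}$ between $L(u)$ and $L(v)$ for each edge $uv$. An
\emph{$(L,M)$-colouring} picks one colour from each $L(v)$ so that no two picked
colours are matched \cite{DP}. In the \emph{$f$-DP-painting game} \cite{KKLZ},
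each vertex $v$ starts with $f(v)$ tokens. In each round, Lister presents a
DP-cover $(L,M)$ of the subgraph induced by the uncoloured vertices, with not all
lists empty, and takes $|L(v)|$ tokens from each $v$. Painter then colours an
induced subgraph from this cover. We call $G$ \emph{$f$-DP-paintable} if Painter
can ensure that every uncoloured vertex has a token between rounds, and thus
colour all of $G$.

The following is \cite[Theorems 1 and 2]{ZZZ}, and the proof is a condensed form
of the proofs there. The weighted polynomial is due to Kozik and Podkanowicz
\cite{KP}, and the partition argument goes back to Bernshteyn and Lee \cite{BL}.

\begin{theorem}\label{thm-colour}
If $(G,f)$ is clearable, then $G$ is $f$-Alon--Tarsi and $f$-DP-paintable.
\end{theorem}
\begin{proof}
Take $(D,w)$ from Lemma~\ref{lem-token}, and expand
$\prod_{e=(u,v)\in E(D)}(x_u^{w(e)}-x_v^{w(e)})$. A term is given by the set $S$
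of arcs at which the second summand is chosen. It has the same monomial as the
term given by $\emptyset$ only if, within $S$, every vertex has equal weighted
in-degree and out-degree. For $S\ne\emptyset$, this fails at the head of a
dominating arc of $S$. So the monomial with exponents $d^+_{(D,w)}\le f-1$ has
coefficient $1$. As $P_G$ divides the product, some monomial of $P_G$ divides this
monomial. Hence $G$ is $f$-Alon--Tarsi.

Next, $G$ is $(L,M)$-colourable whenever $|L(v)|=f(v)$ for all $v$. Indeed, use
the colours as tokens, and let each payment of $x$ for $xy$ include all colours
of $x$ matched to the current colours of $y$. At the end, pick any remaining
colour at each vertex.

Now assume Lister presents a cover with list sizes $g\le f$. Call $g(v)$ tokens
of each vertex $v$ red and the others blue, and replay a sequence that clears
$(G,f)$. When $x$ pays for $xy$, and $y$ has $r$ red and $b$ blue tokens, let $x$
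give up $r$ red and $b$ blue tokens. If $x$ is short of one kind, it gives up all
of that kind and makes up the total with the other kind. Let $X$ be the set of
vertices that end with a red token. A vertex of $X$ was never short of red
tokens, so each of its payments included at least $r$ of them. Regarding any
excess as discarded, the red tokens show that $(G[X],g)$ is clearable. Every
other vertex ends with a blue token, so likewise $(G-X,f-g)$ is clearable.
Painter colours $G[X]$ and continues in the same way with $(G-X,f-g)$.
\end{proof}

\section{Clearing planar graphs}

Thomassen \cite{Th} showed that planar graphs are 5-choosable, and it was
observed in \cite[Theorem 3]{ZZZ} that his argument gives arc-weighted
4-degeneracy. We include the argument for completeness.

\begin{theorem}\label{thm-planar}
If $G$ is planar, then $(G,5)$ is clearable.
\end{theorem}
\begin{proof}
Assume $G$ is a plane graph bounded by a cycle $v_1v_2\ldots v_n$, with all inner
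faces triangles. We show by induction on $|V(G)|$ that $G-v_1v_2$ can be cleared
if $v_1,v_2$ have one token each, the other boundary vertices have three, and the
interior vertices have five. This suffices, because every planar graph is a
subgraph of a triangulation, and $v_2$ can pay for $v_1v_2$ once $v_1$ has
discarded four tokens.

If $G$ is a triangle, then $v_3$ pays for its two edges. If the boundary has a
chord $xy$, it splits $G$ into two parts $G_1$ and $G_2$ sharing $xy$, with
$v_1v_2$ in $G_1$. Clear $G_1-v_1v_2$, reduce $x$ and $y$ to one token each, and
clear $G_2-xy$.

Otherwise, $v_n$ pays for $v_nv_1$ and is left with two tokens. Each interior
neighbour $u$ of $v_n$ pays for $uv_n$ and is left with three. By induction, we
can now clear $G-v_n-v_1v_2$. Finally, $v_{n-1}$ discards all but one token, and
$v_n$ pays for $v_nv_{n-1}$.
\end{proof}

\section{Degree-truncated degeneracy of 3-connected planar graphs}

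A graph $G$ is \emph{degree-truncated $k$-choosable} if it can be coloured from
any lists of sizes $\min\{k,d_G(v)\}$. Richter (see \cite{Hu}) asked whether
$k=6$ works for all 3-connected non-complete planar graphs, and Cranston,
Pruchnewski, Tuza and Voigt \cite{CPTV} obtained partial results. Zhou, Zhu and
Zhu \cite{ZZZ25} gave a negative answer, and showed that $k=16$ works even for
DP-colouring. For lists, the bound was lowered to $12$ in \cite{JXXZ}, and the
best value is now known to be $10$ or $11$ (see the accounts in \cite{Zhou,ZZZ}).
For arc-weighted degeneracy, we know of no bound better than the $15$ of
\cite{ZZZ}.

A vertex of a connected graph $Q$ is \emph{non-cut} if it is not a cut-vertex of
$Q$. If $Q$ has a cut-vertex, then it has at least two \emph{leaf-blocks}, that
is, blocks containing exactly one cut-vertex. We need two lemmas. The first is
the usual greedy argument.

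\begin{lem}\label{lem-greedy}
Assume $Q$ is connected and its vertices have $f\ge d_Q$ tokens.
\begin{enumerate}
\item[(a)] If $J$ is a connected induced subgraph with at least two vertices,
then all vertices outside $J$ can be deleted legally.
\item[(b)] If $f(x)>d_Q(x)$ for some vertex $x$, then $(Q,f)$ is clearable.
\end{enumerate}
\end{lem}
\begin{proof}
For (b), let $J$ consist of $x$ alone. Delete the vertices outside $J$ in order
of non-increasing distance from $J$. At all times, each remaining vertex has
non-negative surplus, and it has a remaining neighbour or positive surplus. So it
has a token.
\end{proof}

The second lemma is the only part of the Brooks-type theorems in
\cite[Theorem 1.6]{BL} and \cite[Lemma 8]{ZZZ} that we need. It has a direct
proof.

\begin{lem}\label{lem-three}
Assume $Q$ is connected and $(Q,d_Q)$ is not clearable. Then any three neighbours
of a non-cut vertex $u$ are pairwise adjacent.
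\end{lem}
\begin{proof}
Let $S$ be a set of three neighbours of $u$, and let $T$ be a minimal connected
induced subgraph of $Q-u$ containing $S$. All non-cut vertices of $T$ lie in $S$.
So if $T$ has no cut-vertex, then it is a triangle on $S$, as required.

Otherwise $T$ has two leaf-blocks. As $|S|=3$, one of them contains only one
non-cut vertex $x$. Thus $x\in S$ and $d_T(x)=1$. By Lemma~\ref{lem-greedy}(a), we
can delete the vertices outside $V(T)\cup\{u\}$. Now $x$ has two tokens and $u$
has at least three. Let $u$ pay for $ux$, and then delete $u$. This leaves $T$,
with surplus $1$ at $x$ and $0$ elsewhere. By Lemma~\ref{lem-greedy}(b), we can
clear $T$, a contradiction.
\end{proof}

\begin{theorem}[\cite{ZZZ}]\label{thm-main}
Assume $G$ is a 3-connected non-complete planar graph, and let
$\phi_G(v)=\min\{15,d_G(v)\}$. Then $G$ is arc-weighted $(\phi_G-1)$-degenerate.
\end{theorem}
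\begin{proof}
By Lemma~\ref{lem-token}, we have to show that $(G,\phi_G)$ is clearable. Let $G$
be a counterexample with the fewest vertices, and let
\[
V_1=\{v: d_G(v)<15\},\qquad V_2=\{v: d_G(v)\ge 15\}.
\]
Let $\mathcal Q$ be the set of components of $G[V_1]$. For $Q\in\mathcal Q$, let
$N(Q)$ be the set of vertices of $V_2$ with a neighbour in $Q$. Call $Q$
\emph{bad} if $(Q,d_Q)$ is not clearable. In particular, a component with one
vertex is bad. As $G$ contains no $K_5$, Lemma~\ref{lem-three} gives the
following.
\begin{enumerate}
\item[(B1)] If $u$ is a non-cut vertex of a bad component $Q$, then
$d_Q(u)\le 2$, or $u$ and its neighbours in $Q$ induce a $K_4$.
\end{enumerate}
Hence $V_2\ne\emptyset$. For otherwise $G$ itself is a bad component, and all its
vertices are non-cut and have degree at least $3$, so $G=K_4$ by (B1). We also
have:
\begin{enumerate}
\item[(B2)] Every non-cut vertex $u$ of a bad component has a neighbour in $V_2$.
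\end{enumerate}
If not, then by (B1), the neighbours of $u$ in $G$ form a triangle in $G[V_1]$. A
path through $u$ can then be short-cut, so $G-u$ is 3-connected. It is planar and
has a vertex of degree at least $15$, so it is not complete. Deleting $u$ turns
$(G,\phi_G)$ into $(G-u,\phi_{G-u})$, which is clearable by the choice of $G$, a
contradiction.

The next lemma is the main new step.

\begin{lem}\label{lem-trees}
The sets $N(Q)$, $Q\in\mathcal Q$, have partitions $N(Q)=A_Q\cup P_Q$ such that
\begin{enumerate}
\item[(a)] each vertex of $V_2$ lies in at most two of the sets $P_Q$;
\item[(b)] $|A_Q|\le 2$ and $P_Q\ne\emptyset$;
\item[(c)] if $|A_Q|=2$, then some component $R$ of $G-V(Q)-A_Q$ is adjacent to
$Q$ and to both vertices of $A_Q$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $H$ be the bipartite graph with parts $\mathcal Q$ and $V_2$ in which each
$Q$ is joined to the vertices of $N(Q)$. It is a minor of $G$, and so is planar.
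By Euler's formula, any $n\ge1$ vertices of $H$ span at most $2(n-1)$ edges.
Nash-Williams' theorem \cite{NW} says that the edges of a graph with this
property can be covered by two forests. Extending the forests, we cover each
component of $H$ by two spanning trees, which may share edges.

In each component of $H$ that meets $\mathcal Q$, root both trees at the same
member of $\mathcal Q$. Let $A_Q$ be the set of parents of $Q$ in the two trees,
and let $P_Q=N(Q)-A_Q$. Thus $|A_Q|\le2$, and $G-A_Q$ is connected.

If $v\in P_Q$, then $Q$ is the parent of $v$ in a tree containing the edge $vQ$.
This proves (a).

If $Q$ is a root, then $P_Q=N(Q)$, which is non-empty because $V_2\ne\emptyset$.
Otherwise $P_Q\ne\emptyset$ because $A_Q$ does not separate $Q$ from the root in
$G$. This proves (b).

Assume $A_Q=\{a,b\}$ with $a\ne b$. The paths from $a$ and $b$ to the root in
their respective trees avoid $Q$. So $H-Q$ contains an $a$--$b$ path, and it has
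an inner vertex as $H$ is bipartite. Its inner vertices correspond to a connected
subgraph of $G-V(Q)-A_Q$ adjacent to $a$ and $b$. Let $R$ be the component
containing this subgraph. Since $G-A_Q$ is connected, $R$ is adjacent to $Q$. This
proves (c).
\end{proof}

As in \cite{ZZZ}, the vertices of $P_Q$ are called the \emph{protectors} of $Q$.

\begin{lem}\label{lem-vertex}
Each bad component $Q$ has a vertex $v_Q$ with at least one neighbour in $P_Q$
and at most four neighbours outside $P_Q$.
\end{lem}
\begin{proof}
First we show that some non-cut vertex $x$ of $Q$ has a neighbour in $P_Q$.
Assume not. As $P_Q\ne\emptyset$, the graph $Q$ has a cut-vertex. Let $U_1$ and
$U_2$ be the sets of non-cut vertices in two of its leaf-blocks, and let
$W=V(Q)-U_1-U_2$. Each of these three sets induces a connected graph. The
neighbours of $U_i$ outside $U_i$ are one cut-vertex in $W$ and some vertices of
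$A_Q$, and they separate $U_1$ from $U_2$. By 3-connectivity, $A_Q$ consists of
two vertices $a,b$, each adjacent to both $U_1$ and $U_2$. Take $R$ from
Lemma~\ref{lem-trees}(c). An edge from $R$ to $Q$ starts at a protector, so it
ends in $W$. Then $U_1,U_2,R$ and $\{a\},\{b\},W$ are the branch sets of a
$K_{3,3}$-minor, a contradiction.

If $x$ has at most four neighbours outside $P_Q$, let $v_Q=x$. Otherwise, by
(B1), $Q$ contains a copy $K$ of $K_4$, and $|A_Q|=2$. By
Lemma~\ref{lem-trees}(c), $A_Q$ lies in a single component $C$ of $G-V(K)$. As $G$
has no $K_5$-minor, some vertex $z$ of $K$ has no neighbour in $C$. Take a longest
path in $Q$ whose first four vertices are those of $K$, with $z$ the fourth. Its
last vertex $y$ has all its neighbours in $Q$ on the path, so $y$ is non-cut.
Either $y=z$, or $y$ lies in a component of $G-V(K)$ that is adjacent to $z$ and
hence differs from $C$. In both cases $y$ has no neighbour in $A_Q$. By (B2) and
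(B1), it has a neighbour in $P_Q$ and at most three neighbours outside $P_Q$. Let
$v_Q=y$.
\end{proof}

Now we clear $(G,\phi_G)$ in four steps. At the start, the vertices of $V_1$ have
surplus $0$.
\begin{enumerate}
\item For each bad $Q$, let $m\le4$ be the number of neighbours of $v_Q$ outside
$P_Q$. The vertex $v_Q$ has at least $m+1$ tokens, and discards all but $m+1$.
Each protector of $Q$ adjacent to $v_Q$ then pays for its edge to $v_Q$, at a cost
of at most $5$. Now every $v_Q$ has surplus $1$. By Lemma~\ref{lem-trees}(a), each
vertex of $V_2$ still has at least $15-2\cdot5=5$ tokens.
\item Clear $G[V_2]$ by Theorem~\ref{thm-planar}.
\item Delete the vertices of $V_2$. This is legal, since the surpluses in $V_1$
do not change, and each vertex of $V_1$ has a neighbour in $V_1$ or is one of the
vertices $v_Q$.
\item Clear each $Q\in\mathcal Q$. This is possible by Lemma~\ref{lem-greedy}(b)
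if $Q$ is bad, and by definition otherwise.
\end{enumerate}
So $G$ is not a counterexample, and Theorem~\ref{thm-main} is proved.
\end{proof}

By Theorem~\ref{thm-colour}, every 3-connected non-complete planar graph $G$ is
therefore $\phi_G$-Alon--Tarsi and $\phi_G$-DP-paintable.

\section{Some remarks and a question}

The plan of the proof, with protectors and the budget $15=5+2\cdot5$, is that of
\cite{ZZZ25,ZZZ}. Shortening the list of a vertex of small degree, and removing
that list from its neighbours of large degree before applying 5-choosability,
appears already in \cite{CPTV}. A reduction like the one behind (B2) is used in
\cite{JXXZ}, and the move made by $u$ in Lemma~\ref{lem-three} is the delete-save
operation of \cite{BL}.

The main difference is the choice of protectors. The proofs in
\cite{JXXZ,ZZZ25,ZZZ} first add edges until each face of $G[V_2]$ contains at
most one component of $G[V_1]$, and then assign protectors to faces. In
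\cite[Lemma 9]{ZZZ}, the assignment comes from bipolar orientations, and has to
be assembled over the blocks and components of $G[V_2]$ so that the two
non-protectors of a face lie on a cycle enclosing it. This cycle is then used to
locate vertices in the drawing, both in \cite[Lemma 10]{ZZZ} and in the case of a
leaf-block $K_4$.

Lemma~\ref{lem-vertex} treats the same two situations, and shows that a path
between the non-protectors, avoiding $Q$ and having an inner vertex, is enough.
The common root of the two trees provides this path, however disconnected
$G[V_2]$ may be. So no edges are added and no faces are considered in Section 4.
Two trees are a natural substitute here, as bipolar orientations are known to be
closely related to decompositions of planar bipartite graphs into two trees (see
\cite{FOP,FOR}). There are two smaller savings. Lemma~\ref{lem-three} replaces the
characterization of GDP-trees, and the order of the four steps replaces the case
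analysis that verifies acyclicity in \cite{ZZZ}.

In Step 1, a protector pays five tokens only when $v_Q$ has exactly four
neighbours outside $P_Q$. If one could arrange that no vertex makes two such
payments, the bound would drop by one.

\begin{question}
Does Theorem~\ref{thm-main} hold with $14$ in place of $15$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AT} N. Alon and M. Tarsi, Colorings and orientations of graphs,
\emph{Combinatorica} 12 (1992), 125--134.

\bibitem{BL} A. Bernshteyn and E. Lee, Weak degeneracy of graphs,
\emph{J. Graph Theory} 103 (2023), 607--634.

\bibitem{CPTV} D. W. Cranston, A. Pruchnewski, Zs. Tuza and M. Voigt, List
colorings of $K_5$-minor-free graphs with special list assignments,
\emph{J. Graph Theory} 71 (2012), 18--30.

\bibitem{DP} Z. Dvo\v{r}\'ak and L. Postle, Correspondence coloring and its
application to list-coloring planar graphs without cycles of lengths 4 to 8,
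\emph{J. Combin. Theory Ser. B} 129 (2018), 38--54.

\bibitem{FOP} H. de Fraysseix, P. Ossona de Mendez and J. Pach, A left-first
search algorithm for planar graphs, \emph{Discrete Comput. Geom.} 13 (1995),
459--468.

\bibitem{FOR} H. de Fraysseix, P. Ossona de Mendez and P. Rosenstiehl, Bipolar
orientations revisited, \emph{Discrete Appl. Math.} 56 (1995), 157--179.

\bibitem{Hu} J. P. Hutchinson, On list-coloring outerplanar graphs,
\emph{J. Graph Theory} 59 (2008), 59--74.

\bibitem{JXXZ} Y. Jiang, H. Xu, X. Xu and X. Zhu, Degree-truncated choosability
of planar graphs, arXiv:2406.06035.

\bibitem{KKLZ} S.-J. Kim, A. Kostochka, X. Li and X. Zhu, On-line DP-coloring of
graphs, \emph{Discrete Appl. Math.} 285 (2020), 443--453.

\bibitem{KP} J. Kozik and B. Podkanowicz, Schnyder woods and Alon--Tarsi number
of planar graphs, \emph{Electron. J. Combin.} 31 (2024).

\bibitem{NW} C. St. J. A. Nash-Williams, Decomposition of finite graphs into
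forests, \emph{J. London Math. Soc.} 39 (1964), 12.

\bibitem{Th} C. Thomassen, Every planar graph is 5-choosable,
\emph{J. Combin. Theory Ser. B} 62 (1994), 180--181.

\bibitem{Zhou} H. Zhou, Degree-truncated DP-colouring of
$\{K_4,K_{2,t}\}$-minor-free graphs, arXiv:2610.36586.

\bibitem{ZZZ} H. Zhou, J. Zhu and X. Zhu, Arc-weighted acyclic orientation of
graphs, arXiv:2308.15853. Theorem and lemma numbers refer to the version with
this title.

\bibitem{ZZZ25} H. Zhou, J. Zhu and X. Zhu, Degree-truncated choosability of
graphs, arXiv:2507.10453.

\end{thebibliography}
\end{document}
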